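\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Repair Subspaces for Reed-Solomon Codes:\\ A Short Proof via Cyclic Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed-Solomon (RS) codes attain the cut-set bound on repair bandwidth when their symbol field splits into suitable multiples of one subspace. For finite fields $\F\subseteq\F(\alpha)\subseteq\K$ with successive degrees $p\ge s$, Qiu, Fang, Xia, and Fu gave an explicit $p$-dimensional $\F$-subspace $S$ with $\K=S+S\alpha+\dots+S\alpha^{s-1}$. In this paper, we give a short, self-contained proof of their theorem, including the formula for $S$. One induction on the exponent of $\alpha$ shows that such a subspace arises from every $s\times p$ matrix in which any $s$ cyclically consecutive columns are independent. The subspace of Qiu et al.\ is the one arising from a burst-erasure matrix of Hollmann and Tolhuizen. When only the existence of $S$ is needed, we give a still shorter proof, which rests on the fact that a nonzero polynomial of degree less than $s$ cannot have $s$ roots.
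\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{storage} system protected by an $(n,k)$ maximum distance separable (MDS) code can rebuild a lost node by reading $k$ other nodes in full. Dimakis et al.~\cite{Dimakis} showed that contacting $d>k$ helpers can reduce this traffic, and that the reduction is limited by the cut-set bound. MDS codes meeting the bound are called minimum storage regenerating (MSR) codes.

Guruswami and Wootters~\cite{GW} described the linear repair of Reed-Solomon (RS) codes in terms of traces of dual codewords. Building on this, Tamo, Ye, and Barg~\cite{TYB} obtained RS codes that are MSR codes. Put $s=d+1-k$. Their scheme uses a tower of finite fields $\F\subseteq\E=\F(\alpha)\subseteq\K$ with $[\E:\F]=p$ and $[\K:\E]=s$, together with an $\F$-subspace $S\subseteq\K$ such that
\begin{equation}\label{eq:split}
\dim_{\F}S=p,\qquad S+S\alpha+\dots+S\alpha^{s-1}=\K .
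\end{equation}
They constructed $S$ for $p\equiv1\pmod s$. Qiu, Fang, Xia, and Fu~\cite[Theorem~3]{QFXF} gave an explicit $S$ for every $p\ge s$, a result later used in~\cite{FQXF} to study the minimum subpacketization of RS codes. The proof in~\cite{QFXF} cuts an array of monomials into squares, rearranges and aggregates the entries, and recovers them one at a time. The recovery involves three kinds of interfering terms, whose positions must be tracked through the squares.

Li~\cite[Sec.~III]{Li} observed that the existence of $S$ also follows from a criterion of Aggarwal and Ram~\cite{AR} for splitting subspaces of a general linear operator. That deduction is brief, but the work is done by the criterion, which comes from the theory of anti-invariant subspaces and invariant factors. It also says nothing about the particular subspace of~\cite{QFXF}. \textbf{Can the whole theorem, formula included, be proved briefly from first principles?}

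We show that it can. The generators in~\cite{QFXF} turn out to have the form $\alpha^jv_j$, where the $v_j$ encode the columns of a matrix in which any $s$ cyclically consecutive columns are independent. This property alone implies Eq.~\eqref{eq:split}, by a one-paragraph induction. We also prove the existence assertion by itself in a few lines, using a different subspace given in closed form. Table~\ref{tab:compare} compares the arguments.

\begin{table}[h]
\centering
\caption{Proofs of Eq.~\eqref{eq:split} for all $p\ge s$}
\label{tab:compare}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
Proof & Subspace & Main tool\\
\hline
\cite{QFXF} & Euclidean formula & Entrywise recovery in a partitioned array\\
\cite{Li} & Existence only & Splitting-subspace criterion quoted from~\cite{AR}\\
\hline
Section~\ref{subsec:proof} & Euclidean formula of~\cite{QFXF} & Induction on the exponent of $\alpha$\\
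Section~\ref{subsec:exist} & Closed form & Counting the roots of a polynomial\\
\hline
\end{tabular}
\end{table}

The matrix we use, and the proof of its column property, are due to Hollmann and Tolhuizen~\cite[Sec.~2]{HT}, who designed it to correct wrap-around bursts of erasures. Its transpose appears in index coding as the adjacent independent row matrix of Vaddi and Rajan~\cite{VR}. Reduction by the minimal polynomial of $\alpha$ is already an ingredient of~\cite{QFXF}. The contributions here are Lemma~\ref{lem:window}, the link between~\cite{QFXF} and~\cite{HT}, and Proposition~\ref{prop:frob}. The resulting code parameters are those of~\cite{QFXF}.

Section~\ref{sec:pre} explains how Eq.~\eqref{eq:split} leads to optimal repair. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:conclusion} concludes. The Appendix reads off the columns of the matrix.

\section{Preliminaries}\label{sec:pre}

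We use the following conventions.
\begin{itemize}
\item For integers $a,b$, the set $[a,b]$ consists of the integers $i$ with $a\le i\le b$, and $[n]:=[1,n]$.
\item Rows and columns are numbered from $0$, and $I_x$ is the identity matrix of order $x$.
\item $P[X,Y]$ is the submatrix of $P$ with row set $X$ and column set $Y$. The $0\times0$ matrix has determinant $1$.
\end{itemize}

\subsection{RS codes and the cut-set bound}

For distinct points $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of a finite field $\K$, let
\[
\mathrm{RS}_{\K}(n,k,\Omega):=\{(f(\alpha_1),\dots,f(\alpha_n)):f\in\K[x],\ \deg f<k\}.
\]
Each node stores $\ell=[\K:\Fq]$ symbols of a base field $\Fq$, and $\ell$ is called the subpacketization. By the cut-set bound~\cite{Dimakis}, repairing a node from $d$ helpers takes at least $d\ell/s$ such symbols, where $s=d+1-k$. The code is MSR with repair degree $d$ if this amount suffices for every node and every set of $d$ helpers.

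\subsection{From subspaces to repair schemes}

The next lemma is the repair argument of~\cite{TYB}, in the framework of~\cite{GW}. It is needed only for the application in Section~\ref{subsec:app}.

\begin{lemma}[\cite{TYB}]\label{lem:repair}
Let $\Fq\subseteq\F\subseteq\K$ with $[\K:\F]=sp$. Let $i\in[n]$, and let $\mathcal H\subseteq[n]\setminus\{i\}$ have size $d$, with $\alpha_j\in\F$ for all $j\in\mathcal H$. If an $\F$-subspace $S$ satisfies Eq.~\eqref{eq:split} with $\alpha=\alpha_i$, then node $i$ of $\mathrm{RS}_{\K}(n,k,\Omega)$ can be repaired from $\mathcal H$ with $d\ell/s$ symbols of $\Fq$.
\end{lemma}

\begin{proof}
Put $J=\mathcal H\cup\{i\}$ and $\lambda_j=\prod_{j'\in J\setminus\{j\}}(\alpha_j-\alpha_{j'})^{-1}$. For a codeword $c_j=f(\alpha_j)$ and $u\in[0,s-1]$, the polynomial $x^uf(x)$ has degree less than $d$. Its coefficient of $x^d$ is zero, so Lagrange interpolation on $J$ gives $\sum_{j\in J}\lambda_j\alpha_j^uc_j=0$. Let $\tr$ be the trace from $\K$ to $\F$. Helper $j$ sends $\tr(e\lambda_jc_j)$ for each $e$ in a basis of $S$, which amounts to $p[\F:\Fq]=\ell/s$ symbols of $\Fq$. These data determine
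\[
\tr(e\alpha_i^u\lambda_ic_i)=-\sum_{j\in\mathcal H}\alpha_j^u\tr(e\lambda_jc_j).
\]
The elements $e\alpha_i^u$ span $\K$ and the trace form is nondegenerate, so $c_i$ is determined.
\end{proof}

\section{Main results}\label{sec:main}

Fix integers $p\ge s\ge1$, where $p$ need not be prime. The statement uses the following notation from~\cite{QFXF}.
\begin{itemize}
\item Put $b_{-1}=p$ and $b_0=s$. The Euclidean algorithm reads $b_{i-1}=a_ib_i+b_{i+1}$ for $i\in[0,m]$, with $b_0>b_1>\dots>b_{m+1}=0$. Let $\nu=\lfloor m/2\rfloor$ and $\nu'=\lceil m/2\rceil$.
\item Let $C_r=\sum_{\mu=1}^{r}a_{2\mu}b_{2\mu}$ for $r\in[0,\nu]$, and $Y_h=\sum_{\mu=1}^{h}a_{2\mu-1}b_{2\mu-1}$ for $h\in[0,\nu']$.
\item For $j\in[0,b_1-1]$, let $j^{(0)}=j$ and $j^{(2r)}=j^{(2r-2)}\bmod b_{2r}$ for $r\in[1,\nu]$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~3]{QFXF}}]\label{thm:main}
Let $\F\subseteq\E=\F(\alpha)\subseteq\K=\E(\beta)$ be finite fields with $[\E:\F]=p\ge s=[\K:\E]$. Then some $\F$-subspace $S\subseteq\K$ satisfies Eq.~\eqref{eq:split}. Moreover, one may take
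\[
S=\Span_{\F}\bigl(\alpha^{rs}(\alpha\beta)^u: r\in[0,a_0-1],\ u\in[0,s-1]\bigr)+\Span_{\F}\bigl(\R_j: j\in[0,b_1-1]\bigr),
\]
where, with $\sigma_h(j):=\sum_{w=0}^{a_{2h+1}-1}\beta^{Y_h+wb_{2h+1}+j^{(2h)}}$,
\begin{enumerate}
\item[(1)] $\R_j=\alpha^{a_0s+j}\bigl(\sum_{h=0}^{r-1}\sigma_h(j)+\beta^{Y_r+j^{(2r)}}\bigr)$ if $C_{r-1}\le j<C_r$ with $r\in[1,\nu]$;
\item[(2)] $\R_j=\alpha^{a_0s+j}\sum_{h=0}^{\nu'-1}\sigma_h(j)$ if $m$ is odd and $j\ge C_\nu$.
\end{enumerate}
\end{theorem}

We keep these hypotheses through Section~\ref{subsec:proof}. Section~\ref{subsec:exist} proves the first assertion alone. Sections~\ref{subsec:window}--\ref{subsec:proof} prove both assertions and do not depend on it.

\subsection{A direct proof of existence}\label{subsec:exist}

Let $q_0=|\F|$. We use the Frobenius conjugates of an element as its coordinates, as in a column of a Moore matrix.

\begin{proposition}\label{prop:frob}
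The image of the $\F$-linear map $\psi:\E\to\K$, $\psi(z)=\sum_{i=0}^{s-1}z^{q_0^i}\beta^i$, satisfies Eq.~\eqref{eq:split}.
\end{proposition}

\begin{proof}
Suppose $\sum_{u=0}^{s-1}\alpha^u\psi(z_u)=0$ with $z_u\in\E$. For $i\in[0,s-1]$, take the coefficient of $\beta^i$ and raise it to the power $q_0^{p-i}$. This gives
\[
\sum_{u=0}^{s-1}z_u\bigl(\alpha^{q_0^{p-i}}\bigr)^u=0 .
\]
Since $\alpha$ has degree $p\ge s$, these $s$ conjugates of $\alpha$ are distinct. The polynomial $\sum_uz_ux^u$ has degree less than $s$, so it is zero. Thus $(z_u)\mapsto\sum_u\alpha^u\psi(z_u)$ is an injective $\F$-linear map $\E^s\to\K$. Both spaces have dimension $sp$, and Eq.~\eqref{eq:split} follows.
\end{proof}

\subsection{A cyclic-window criterion}\label{subsec:window}

\begin{definition}
A \emph{window} of a matrix with $x$ rows and at least $x$ columns is a set of $x$ cyclically consecutive columns. As in~\cite{HT}, the matrix is \emph{good} if each of its windows is linearly independent.
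\end{definition}

\begin{lemma}\label{lem:window}
Let $G$ be a good $s\times p$ matrix over $\F$, and put $v_j=\sum_{i=0}^{s-1}G(i,j)\beta^i$. Then
\[
S=\Span_{\F}\bigl(\alpha^jv_j:j\in[0,p-1]\bigr)
\]
satisfies Eq.~\eqref{eq:split}.
\end{lemma}

\begin{proof}
Extend the sequence periodically by $v_{j+p}=v_j$. Any $s$ consecutive terms then form a basis of $V:=\Span_{\F}(1,\beta,\dots,\beta^{s-1})$. Put $U=\sum_{u=0}^{s-1}S\alpha^u$. We prove by induction on $t\ge0$ that
\begin{equation}\label{eq:claim}
\alpha^tv_j\in U\qquad\text{for all }j\in[0,t].
\end{equation}
It suffices to treat $j>t-s$, since $v_{t-s+1},\dots,v_t$ span $V$ when $t\ge s$.
\begin{itemize}
\item If $j<p$, then $\alpha^tv_j=(\alpha^jv_j)\alpha^{t-j}\in S\alpha^{t-j}\subseteq U$.
\item If $j\ge p$, then by the minimal polynomial of $\alpha$, the element $\alpha^tv_j=\alpha^tv_{j-p}$ is an $\F$-linear combination of $\alpha^{t-p}v_{j-p},\dots,\alpha^{t-1}v_{j-p}$. These lie in $U$ by induction, because $j-p\le t-p$.
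\end{itemize}
By Eq.~\eqref{eq:claim}, $\alpha^tV\subseteq U$ for all $t\ge s-1$. These powers of $\alpha$ span $\alpha^{s-1}\E=\E$, as $\alpha\ne0$ when $s\ge2$. Hence $U=\K$. Finally, $sp=\dim_{\F}U\le s\dim_{\F}S\le sp$.
\end{proof}

\subsection{The Euclidean matrix}\label{subsec:matrix}

\begin{definition}[\cite{HT}]\label{def:P}
For $x,y\ge0$, the $x\times y$ matrix $P_{x,y}$ is empty if $xy=0$, and otherwise
\[
P_{x,y}=\begin{pmatrix}I_x&P_{x,y-x}\end{pmatrix}\ \text{ if }x\le y,
\qquad
P_{x,y}=\begin{pmatrix}I_y\\ P_{x-y,y}\end{pmatrix}\ \text{ if }x\ge y .
\]
\end{definition}

Transposition exchanges the two rules, so $P_{x,y}^{\top}=P_{y,x}$. We include the proof of the next lemma from~\cite{HT}, with its duality step written in terms of minors.

\begin{lemma}[\cite{HT}]\label{lem:good}
For $x\ge1$ and $y\ge0$, the matrix $P_{x,x+y}=(I_x\ \ P_{x,y})$ is good over every field.
\end{lemma}

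\begin{proof}
We use induction on $x+y$, the case $y=0$ being clear. If $y\ge x$, the matrix is $(I_x\ \ I_x\ \ P_{x,y-x})$. Each window either consists of the $x$ unit vectors or is also a window of $(I_x\ \ P_{x,y-x})$, which is good by induction.

If $0<y<x$, put $P=P_{x,y}$. The case just treated shows that $(I_y\ \ P^{\top})$ is good, and hence so is its cyclic shift $(P^{\top}\ \ I_y)$. Take a window of $(I_x\ \ P)$. Let $X$ index the columns of $I_x$ outside it, and let $Y$ index the columns of $P$ inside it. Its determinant is $\pm\det P[X,Y]$. The other $y$ positions form a window of $(P^{\top}\ \ I_y)$, whose determinant is $\pm\det P^{\top}[Y,X]$. The latter is nonzero, so the former is too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

By Lemma~\ref{lem:good}, $G=P_{s,p}$ is good, so the subspace of Lemma~\ref{lem:window} satisfies Eq.~\eqref{eq:split}. It remains to list its generators. The matrix $G$ consists of $a_0$ copies of $I_s$ followed by $P_{s,b_1}$. Column $rs+u$, with $r<a_0$ and $u<s$, gives $\alpha^{rs+u}\beta^u=\alpha^{rs}(\alpha\beta)^u$. Column $a_0s+j$ gives $\R_j$, as one sees by unfolding Definition~\ref{def:P}; this is written out in the Appendix. \hfill$\square$

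\begin{remark}
This proof does not use the finiteness of the fields.
\end{remark}

\subsection{An illustrative example}

For $(p,s)=(7,5)$, the case used as an illustration in~\cite{QFXF}, we have
\[
P_{5,7}=\left(\begin{array}{ccccc|cc}
1&0&0&0&0&1&0\\
0&1&0&0&0&0&1\\
0&0&1&0&0&1&0\\
0&0&0&1&0&0&1\\
0&0&0&0&1&1&1
\end{array}\right).
\]
Thus $v_j=\beta^j$ for $j\le4$, $v_5=1+\beta^2+\beta^4$, and $v_6=\beta+\beta^3+\beta^4$. The first step of the induction that wraps around is $t=7$. There $\alpha^7v_3,\dots,\alpha^7v_6$ lie in $S\alpha^4,\dots,S\alpha$, respectively. The element $\alpha^7v_7=\alpha^7v_0$ is a combination of $v_0,\alpha v_0,\dots,\alpha^6v_0$, which were obtained earlier. Since $v_3,\dots,v_7$ form a basis of $V$, all of $\alpha^7V$ is obtained at once.

\subsection{Application to optimal repair}\label{subsec:app}

\begin{theorem}[{\cite[Theorem~4]{QFXF}}]\label{thm:msr}
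Let $1\le k<d\le n-1$ and $s=d+1-k$. Let $p_1,\dots,p_n\ge s$ be distinct primes, let $\alpha_i$ have degree $p_i$ over $\Fq$, and let $\K$ have degree $s$ over $\E=\Fq(\alpha_1,\dots,\alpha_n)$. Then $\mathrm{RS}_{\K}(n,k,\{\alpha_1,\dots,\alpha_n\})$ is an MSR code with repair degree $d$ and subpacketization $\ell=s\prod_{i=1}^np_i$.
\end{theorem}

\begin{proof}
The degrees $p_i$ are pairwise coprime, so $[\E:\Fq]=\prod_ip_i$. For a failed node $i$, put $\F=\Fq(\alpha_j:j\ne i)$. Then $\E=\F(\alpha_i)$ has degree $p_i\ge s$ over $\F$. Theorem~\ref{thm:main}, or simply Proposition~\ref{prop:frob}, provides the subspace required in Lemma~\ref{lem:repair} for every helper set.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The repair subspace of~\cite{QFXF} works because the coefficient vectors of its generators form a good matrix. The Euclidean algorithm serves only to produce one such matrix, and any other would do. If the particular formula is not needed, Proposition~\ref{prop:frob} gives the same RS-MSR codes directly. It would be interesting to know whether either argument simplifies the repair of several failed nodes.

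\appendix[Columns of the Euclidean matrix]

We check that $\alpha^{a_0s+j}v_{a_0s+j}=\R_j$ for $j\in[0,b_1-1]$. For $h\in[0,\nu'-1]$, put $M_h=P_{b_{2h},b_{2h+1}}$, so that $v_{a_0s+j}$ encodes column $j$ of $M_0$. By Definition~\ref{def:P}, $M_h$ consists of $a_{2h+1}$ stacked copies of $I_{b_{2h+1}}$ above the block
\[
B_h=\bigl(\,\underbrace{I_{b_{2h+2}}\ \cdots\ I_{b_{2h+2}}}_{a_{2h+2}}\ \ M_{h+1}\bigr).
\]
Here $B_h$ is absent if $m=2h+1$, and $M_{h+1}$ is absent if $m=2h+2$. Consequently, $M_h$ is the lower right block of $M_0$ that starts in row $Y_h$ and column $C_h$.

Follow column $j$ of $M_0$ downward. Suppose that it enters $M_h$ in the local column $j-C_h=j^{(2h)}$, as it does for $h=0$. The stacked identity matrices contribute $\sigma_h(j)$ to $v_{a_0s+j}$, after which one of the following occurs.
\begin{itemize}
\item $m=2h+1$. The column ends, and we have formula~(2).
\item $m>2h+1$ and $j<C_{h+1}$. The column ends in an identity block of $B_h$, which it meets in the local column $j^{(2h)}\bmod b_{2h+2}=j^{(2h+2)}$. This contributes $\beta^{Y_{h+1}+j^{(2h+2)}}$, and we have formula~(1) with $r=h+1$.
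\item $m>2h+1$ and $j\ge C_{h+1}$. The column enters $M_{h+1}$ in the local column $j^{(2h)}-a_{2h+2}b_{2h+2}$. This number is nonnegative and less than $b_{2h+3}<b_{2h+2}$, so it equals $j^{(2h+2)}$, and we continue with $h+1$.
\end{itemize}

\end{document}
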